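\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\C{\mathbb{C}}
\def\Chat{\hat{\mathbb C}}
\def\D{\mathbb{D}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Explicit parabolic surgery]{An explicit parabolic surgery for Newton maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mamayusupov's theorem that the marked basins of a postcritically finite Newton map can be turned into the parabolic basin of a postcritically minimal Newton map of a function $pe^q$. The surgery is done in one step, by explicit formulas in the B\"ottcher coordinate. The invariant dilatation is at most linear in the escape time, and the area estimate required by David's theorem follows from the maximum principle.
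\end{abstract}

\maketitle

\section{Introduction}

Newton's method for an entire function $f$ consists in iterating the map $N_f(z)=z-f(z)/f'(z)$. For $f=pe^q$, with polynomials $p$ and $q$, this map is rational:
\[
N_{pe^q}(z)=z-\frac{p(z)}{p'(z)+p(z)q'(z)}.
\]
Suppose that its degree is at least $2$. Its fixed points in $\C$ are the roots of $p$, and they attract. The remaining fixed point $\infty$ is repelling if $q$ is constant, and parabolic if not. A parabolic basin contains an infinite critical orbit, so in the second case the map is never postcritically finite. K.~Mamayusupov \cite{M1} introduced the following substitute.

\begin{defin}[Postcritically minimal Newton map]\label{Def:PCM}
We call $R=N_{pe^q}$ \emph{postcritically minimal} if each Fatou component lies in a superattracting basin or in the parabolic basin of $\infty$, and
\begin{enumerate}[(a)]
\item each critical point outside the basin of $\infty$ has a finite orbit;
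\item each immediate basin of $\infty$ contains exactly one critical point, which may be multiple;
\item if $c_1\in W_1$ and $c_2\in W_2$ are distinct critical points in components of the basin of $\infty$, and $m\ge1$ is least with $R^{\circ m}(W_1)=W_2$, then $R^{\circ m}(c_1)=c_2$.
\end{enumerate}
\end{defin}

In particular, a critical orbit can enter an immediate basin of $\infty$ only at the critical point of that basin.

P.~Ha\"issinsky \cite{Ha} showed how to merge an attracting and a repelling fixed point into a parabolic one by means of a David homeomorphism. Using this surgery, Mamayusupov proved the theorem below, which is the main result of \cite{M1} and the basis of the classification in \cite{M2}. A marked channel diagram is a choice of one fixed internal ray in each of $n$ immediate basins; see Section~\ref{Sec:Dynamics}.

\begin{mainthm}[Mamayusupov]\label{Thm:Main}
Let $1\le n\le d$ and $d\ge3$. Suppose that the Newton map $N_p$ of a polynomial is postcritically finite of degree $d$ and carries a marked channel diagram $\Delta_n^+$, with marked roots $\xi_1,\dots,\xi_n$. Then there are a postcritically minimal Newton map $R=N_{\tilde pe^{\tilde q}}$, with $\deg R=d$ and $\deg\tilde q=n$, and a homeomorphism $\phi$ of $\Chat$ with the following properties.
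\begin{enumerate}[(a)]
\item The relation $\phi\circ N_p=R\circ\phi$ holds outside $\bigcup_j\cA^\circ(\xi_j)$, and $\phi$ restricts to a topological conjugacy from $J(N_p)$ onto $J(R)$.
\item The map $\phi$ fixes $\infty$ and sends $\bigcup_j\cA(\xi_j)$ onto the whole parabolic basin of $\infty$ for $R$.
\item On the interior of $\Chat\setminus\bigcup_j\cA(\xi_j)$ the map $\phi$ is conformal.
\item The marked accesses of $\Delta_n^+$ are carried by $\phi$ bijectively to the dynamical accesses of the parabolic basin of $\infty$.
\end{enumerate}
\end{mainthm}

Our purpose is to give a simpler proof. It rests on two statements, both proved here in full. The first (Proposition~\ref{Prop:Model}) modifies $z\mapsto z^k$ in the unit disk. We write down the future Fatou coordinate by a formula and define the new map to be the unit translation in that coordinate. The invariant dilatation is then $O(m)$ at points which come close to the origin within $m$ iterates of $z^k$. The second (Proposition~\ref{Prop:Escape}) says that the points which are not yet close to a superattracting cycle after $m$ iterates have exponentially small area. Together they give the hypothesis of David's integrability theorem.

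Let us compare this with the earlier methods. The proof in \cite{M1} begins with a quasiconformal surgery that makes the marked multipliers nonzero. It then uses Ha\"issinsky's partial conjugacy between an attracting and a parabolic Blaschke product, quoted from \cite[Lemmas 9.20 and 9.21]{BF}. Finally it sums Koebe estimates over sectors at all iterated preimages of $\infty$, with a lifting argument at the critical ones.

The David surgery of M.~Lyubich, S.~Merenkov, S.~Mukherjee and D.~Ntalampekos \cite[Section~7]{LMMN} can also be adapted to Newton maps; see \cite[Lemma~7.7]{LM} for a version with parabolic anti-Blaschke products and \cite{DMP,LMM} for recent uses. It replaces the dynamics on a whole Fatou component. This takes distortion estimates for a circle conjugacy, the extension theorem of \cite{CCH,Za}, the John property of Fatou components, and the Sobolev removability of their boundaries \cite{JS}. A third way to create parabolic points is the pinching of G.~Cui and Tan Lei \cite{CT}, where one has to prove that a degenerating path of quasiconformal conjugacies converges.

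Those methods reach well beyond Newton maps. Of the tools just listed we keep only David's theorem. Our argument makes no separate case of critical orbits that land at $\infty$, and the only boundary behavior it uses is that of the B\"ottcher map in one Stolz angle. The critical points do not move, so postcritical minimality is inherited directly from $N_p$.

Several ideas are borrowed. Opening a sector at a repelling point with logarithmically growing dilatation, and straightening the result by David's theorem, is Ha\"issinsky's idea; see also \cite[Section~9.3]{BF}. A logarithmic bound that depends only on the scale, and not on the position along the unit circle, is also what underlies \cite{Za,LMMN}. The Newton map is recognized from its fixed points as in \cite{RS,M1}. Exponential escape is a familiar feature of expanding maps (see for example \cite{LY}), and we claim no novelty for the statement of Proposition~\ref{Prop:Escape}. What we contribute is the explicit model and the short route to the area condition.

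\emph{Overview of the paper.} Section~\ref{Sec:Dynamics} recalls the basic facts on postcritically finite Newton maps and proves the area estimate. Section~\ref{Sec:Surgery} contains the surgery. In Section~\ref{Sec:Proof} we check that the resulting map has the stated properties.

\emph{Notations.} For a rational map $R$ we write $R^{\circ m}$ for the iterates, $J(R)$ for the Julia set, $P_R$ for the postcritical set and $\deg(R,z)$ for the local degree. The basin and the immediate basin of an attracting fixed point $\xi$ are $\cA(\xi)$ and $\cA^\circ(\xi)$. The dilatation of a Beltrami form $\mu$ is $K_\mu=(1+|\mu|)/(1-|\mu|)$. The Beltrami form of a map $h$ is $\mu_h$, and its dilatation is $K_h$.

\section{Dynamics of postcritically finite Newton maps}\label{Sec:Dynamics}

From now on $N=N_p$ is postcritically finite of degree $d\ge3$. We recall some classical facts; see \cite{Mi,HSS}. The Fatou set of $N$ is the union of the basins of finitely many superattracting cycles. The fixed points of $N$ are the repelling point $\infty$ and the $d$ roots of $p$, which are superattracting. For a root $\xi$ with $k=\deg(N,\xi)$, the inverse B\"ottcher coordinate is a conformal isomorphism
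\[
\psi:\D\to\cA^\circ(\xi),\qquad \psi(0)=\xi,\qquad N(\psi(z))=\psi(z^k).
\]
Thus $\xi$ is the only point of $\cA^\circ(\xi)$ with a finite orbit. The $k-1$ \emph{fixed rays} $\psi(\omega[0,1))$, where $\omega^{k-1}=1$, land at $\infty$.

\begin{defin}[Marked channel diagram]
The closures of all fixed rays form the \emph{channel diagram}. A \emph{marked channel diagram} $\Delta_n^+$ is obtained by choosing $n$ distinct roots $\xi_1,\dots,\xi_n$ and one fixed ray $\Gamma_j$ in each $\cA^\circ(\xi_j)$.
\end{defin}

\begin{defin}[Accesses]
An \emph{access} to $\infty$ in a Fatou component is a homotopy class of curves in that component which run from a base point to $\infty$. The \emph{marked accesses} are those of the rays $\Gamma_j$. The \emph{dynamical access} of an immediate parabolic basin of $\infty$ for a map $R$ is that of the curve $\bigcup_{m\ge0}R^{\circ m}(\eta)$, where $\eta$ is a path in this basin from a point to its image.
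\end{defin}

Fix $\Delta_n^+$ and put
\[
k_j=\deg(N,\xi_j),\qquad U_j=\cA^\circ(\xi_j),\qquad U=\bigcup_{j=1}^nU_j,\qquad \cA=\bigcup_{j=1}^n\cA(\xi_j).
\]
Choose the maps $\psi_j:\D\to U_j$ as above so that $\Gamma_j=\psi_j([0,1))$.

\begin{lem}\label{Lem:Centers}
One can choose a point $c_W$ in each component $W$ of $\cA$ so that $N(c_W)=c_{N(W)}$ and $N$ has no critical point in $W\setminus\{c_W\}$.
\end{lem}

\begin{proof}
Let $l\ge0$ be least such that $N^{\circ l}(W)$ is some $U_j$. Since $P_N\cap U_j=\{\xi_j\}$, the proper map $N^{\circ l}:W\to U_j$ is unbranched over $U_j\setminus\{\xi_j\}$. A connected finite cover of a punctured disk is a punctured disk, so $\xi_j$ has exactly one preimage in $W$. Take it as $c_W$. It is the only point of $W$ with a finite orbit, which gives both claims.
\end{proof}

\begin{prop}[Exponential escape]\label{Prop:Escape}
Let $B\subset\Chat$ be a compact set that contains all periodic critical points of $N$ and satisfies $N(B)\subset\inter B$. Then the spherical area of
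\[
X_m=\{z:N^{\circ m}(z)\notin B\}
\]
is $O(\lambda^m)$ for some $\lambda<1$.
\end{prop}

\begin{proof}
For this proof only, conjugate $N$ by a rotation of the sphere so that $\infty\in\inter B$. The sets $X_m$ are then bounded, open and decreasing, and $\overline{X_1}\subset X_0$. We may assume that they are nonempty. It suffices to estimate their Euclidean areas $a_m$. Let $P=P_N\cap X_0$, and for $w\in X_0\setminus P$ put
\[
\sigma_m(w)=\sum_{N^{\circ m}(z)=w}|(N^{\circ m})'(z)|^{-2}.
\]
By change of variables,
\begin{equation}\label{Eq:Areas}
\int_{X_1}\sigma_m=a_{m+1},\qquad \int_{X_0\setminus X_1}\sigma_m=a_m-a_{m+1}.
\end{equation}

An orbit segment in $X_0$ meets each critical point at most once, because $X_0$ contains no periodic critical point. Hence the local degrees of $N^{\circ m}$ on $X_m$ are at most $L=\prod_c\deg(N,c)$, the product being over all critical points. Set
\[
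\tau(w)=\prod_{v\in P}|w-v|^{2-2/L},\qquad u_m=\tau\sigma_m .
\]
On $X_0$ the weight $\tau$ is bounded and $1/\tau$ is integrable. Locally in $X_0\setminus P$ the function $u_m$ is a finite sum of squared moduli of holomorphic functions, so it is subharmonic. Near $v\in P$, a preimage of local degree $e\le L$ contributes $O(|w-v|^{2/e-2})$ to $\sigma_m$. So each $u_m$ is bounded near $P$ and extends to a subharmonic function on $X_0$.

Let $3\delta=\dist(X_1,\C\setminus X_0)$, and let $Y$ be the open $\delta$-neighborhood of $X_1$. The open disk of radius $\delta$ about any point of $\partial Y$ lies in $X_0\setminus X_1$. The maximum principle, the mean value inequality and \eqref{Eq:Areas} give
\[
\sup_{X_1}u_m\le\max_{\partial Y}u_m\le\frac1{\pi\delta^2}\int_{X_0\setminus X_1}u_m\le\frac{\sup_{X_0}\tau}{\pi\delta^2}\,(a_m-a_{m+1}).
\]
Therefore
\[
a_{m+1}=\int_{X_1}\frac{u_m}{\tau}\le C\,(a_m-a_{m+1}),
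\]
with $C$ independent of $m$. That is, $a_{m+1}\le\frac{C}{C+1}\,a_m$.
\end{proof}

\section{Parabolic surgery in the B\"ottcher coordinate}\label{Sec:Surgery}

We use David's theorem \cite{Da} in the following form; see also \cite[Theorems 20.6.2 and 20.4.19]{AIM} and \cite[Section~2.1]{LMMN}.

\begin{thm}[David]\label{Thm:David}
Let $\mu$ be a measurable Beltrami form on $\Chat$ with $|\mu|<1$. Suppose that for some $M,\alpha>0$ the spherical area satisfies
\[
\Area\{K_\mu>t\}\le Me^{-\alpha t}\qquad\text{for all large }t.
\]
Then there is an orientation preserving homeomorphism $\phi$ of $\Chat$, of class $W^{1,1}_{\rm loc}$, with $\mu_\phi=\mu$ almost everywhere. If $\phi_1$ is an orientation preserving $W^{1,1}_{\rm loc}$ embedding of an open set $O\subset\Chat$ with $\mu_{\phi_1}=\mu$ almost everywhere on $O$, then $\phi_1\circ\phi^{-1}$ is conformal on $\phi(O)$.
\end{thm}

\begin{prop}[The model]\label{Prop:Model}
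Let $k\ge2$. There are a relatively closed set $D\subset\D$, which approaches the unit circle only at $1$ and only nontangentially, and a locally quasiconformal homeomorphism $h$ of $\D$, equal to the identity outside $D$, such that the map
\[
g(z)=h(z^k)
\]
has the following properties.
\begin{enumerate}[(a)]
\item Every orbit of $g$ eventually stays in $D$ and tends to $1$.
\item The map $g$ sends $[0,1)$ increasingly into itself.
\item There are a Beltrami form $\nu$ on $\D$ with $g^*\nu=\nu$ and a constant $C$ such that, for every $m\ge0$,
\[
K_\nu(z)\le C(m+1)\qquad\text{for almost all $z$ with }|z|^{k^m}\le\tfrac12 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $z=e^{-s+i\theta}$ and put
\[
\gamma(s)=e^{-s+is},\qquad b=\gamma(\pi/k),\qquad \ell(s)=\log_k(\pi/s).
\]
Note that $\gamma(s/k)^k=\gamma(s)$, $\ell(s/k)=\ell(s)+1$ and $\ell(\pi)=0$. In the half disk $s>0$, $0\le\theta\le\pi$ consider the sets
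\begin{align*}
\Omega&=\{\theta\le s\}, & Q&=\{\pi/k\le s\le\theta\},\\
V&=\{\theta\le\min(s,\pi/k)\}, & S&=\{s\ge\pi/k,\ \theta\ge\pi/k\},
\end{align*}
with the origin included in $\Omega$, $V$ and $S$ (Figure~\ref{Fig:Model}). Then $\Omega\cup Q=V\cup S$, and $z\mapsto z^k$ maps $V$ homeomorphically onto $\Omega$. A star will denote the union of a set with its mirror image in the real axis. We take
\[
D=\Omega^*\cup Q^*=V^*\cup S^* .
\]
This is the closed disk of radius $|b|$ together with the horn $|\theta|\le s\le\pi/k$, which lies in a Stolz angle at $1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.55]
\filldraw[fill=gray!25] plot[domain=0:180,samples=80] (\x:{exp(-\x*0.017453)}) -- cycle;
\draw (1,0) arc (0:180:1) -- cycle;
\draw (45:0.456) arc (45:180:0.456);
\node at (0.42,0.14) {$\Omega$};
\node at (-0.2,0.2) {$Q$};
\node[above] at (45:0.456) {$b$};
\node[below] at (0,0) {$0$};
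\node[below] at (1,0) {$1$};
\draw[->] (1.05,0.55) -- node[above] {$h$} (1.4,0.55);
\begin{scope}[xshift=2.45cm]
\filldraw[fill=gray!25] plot[domain=0:45,samples=30] (\x:{exp(-\x*0.017453)}) -- (0,0) -- cycle;
\draw (1,0) arc (0:180:1) -- cycle;
\draw (45:0.456) arc (45:180:0.456);
\node at (0.48,0.14) {$V$};
\node at (-0.1,0.2) {$S$};
\node[above] at (45:0.456) {$b$};
\node[below] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\end{scope}
\end{tikzpicture}
\caption{The map $h$ for $k=4$. It sends $\Omega$ to $V$ and $Q$ to $S$, and fixes the rest of the half disk pointwise.}
\label{Fig:Model}
\end{figure}

We compute differentials in the conformal coordinates $(\log|z|,\arg z)$, both in the source and in the target. They will be positive multiples of matrices
\[
A(\kappa,t)=\begin{pmatrix}\kappa&0\\ t&1\end{pmatrix},\qquad \kappa>0,\quad 0\le t\le1 .
\]
The dilatation of a matrix is at most the sum of the squares of its entries divided by its determinant. For $A(\kappa,t)$ it is therefore at most $\kappa+2/\kappa$.

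\emph{Step 1: the future Fatou coordinate.} Define $\chi$ on $V$ by
\[
\chi(z)=\begin{cases}
|z/b|\,e^{ik\theta}, & s\ge\pi/k,\\
\ell(s)\,e^{i\pi\theta/s}, & s\le\pi/k.
\end{cases}
\]
This map opens each arc $V\cap\{|z|=r\}$ to a half circle, whose radius increases from $0$ to $\infty$ with $r$. So $\chi$ is a homeomorphism from $V$ onto the closed upper half plane. It maps $[0,1)$ onto $[0,\infty)$, and on the other two sides of $V$ we have
\begin{equation}\label{Eq:Sides}
\chi(xb)=-x\quad(0\le x\le1),\qquad \chi(\gamma(s))=-\ell(s)\quad(0<s\le\pi/k).
\end{equation}
Its differential is $k\,A(1/k,0)$ for $s>\pi/k$, and
\[
\frac\pi s\,A\Bigl(\frac1{\pi\log(\pi/s)},\frac\theta s\Bigr)\qquad\text{for }s<\pi/k .
\]
Hence, for a constant $C_0$ depending only on $k$,
\begin{equation}\label{Eq:Dilatation}
K_\chi(z)\le C_0\Lambda(z),\qquad\text{where }\Lambda(z)=1+\log^+(1/s).
\end{equation}
Observe that $\Lambda$ is a nondecreasing function of $|z|$.

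\emph{Step 2: the map $h$.} Define a homeomorphism $h:\Omega\to V$ by
\begin{equation}\label{Eq:Abel}
h(z^k)=\chi^{-1}(\chi(z)+1),\qquad z\in V.
\end{equation}
It maps the real side $[-e^{-\pi},1)$ of $\Omega$ onto $[0,1)$. For $0<s\le\pi$ we have $\chi(h(\gamma(s)))=1-\ell(s/k)=-\ell(s)$, so by \eqref{Eq:Sides}
\begin{equation}\label{Eq:Spiral}
h(\gamma(s))=\begin{cases}
\gamma(s), & 0<s\le\pi/k,\\
\ell(s)\,b, & \pi/k\le s\le\pi.
\end{cases}
\end{equation}
By \eqref{Eq:Dilatation}, $K_h$ is bounded on compact subsets of $\Omega$.

Next define a homeomorphism $h:Q\to S$, again taking circular arcs to circular arcs, by $h(-e^{-\pi})=0$ and
\[
h(z)=|b|\,\ell(s)\,e^{i(\pi-\beta t)},\qquad\text{where }\ t=\frac{\pi-\theta}{\pi-s}\in[0,1],\quad \beta=\pi-\frac\pi k .
\]
It agrees with \eqref{Eq:Spiral} on the side $t=1$, is real on the side $t=0$, and is the identity on the side $s=\pi/k$. Its differential is
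\[
\frac{\beta}{\pi-s}\,A(\kappa(s),t),\qquad \kappa(s)=\frac{\pi-s}{\beta s\log(\pi/s)} .
\]
Since $\kappa$ extends to a positive continuous function on $[\pi/k,\pi]$, the dilatation $K_h$ is bounded on $Q$.

The two pieces form a homeomorphism of $\Omega\cup Q=V\cup S$ that preserves the real side and fixes the rest of the boundary pointwise. Extend it to $D$ by reflection, and to $\D$ by the identity. Points and analytic arcs are quasiconformally removable, so $h$ is locally quasiconformal.

\emph{Step 3: the dynamics of $g$.} Extend $\chi$ to $V^*$ by reflection. By \eqref{Eq:Abel},
\begin{equation}\label{Eq:Translation}
g(V^*)=V^*\qquad\text{and}\qquad\chi\circ g=\chi+1\ \text{ on }V^* .
\end{equation}
This proves (b), and shows that orbits in $V^*$ tend to $1$. Every $z\in\D$ is of at least one of the following types.
\begin{enumerate}[(i)]
\item $z^k\in\Omega^*$. Equivalently, $\omega z\in V^*$ for some $k$th root of unity $\omega$. Then $g(z)\in V^*$.
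\item $z^k\in Q^*$. Then $|g(z)|\le|b|$, so $g(z)$ is of type (i).
\item $z^k\notin D$. Then $g(z)=z^k$.
\end{enumerate}
As $D$ is a neighborhood of $0$, no orbit remains of type (iii) forever. So every orbit enters $V^*$, which proves (a).

By \eqref{Eq:Translation} the form $\mu_\chi$ on $V^*$ is invariant under $g$. The forms $(g^{\circ m})^*\mu_\chi$ on the increasing sets $(g^{\circ m})^{-1}(V^*)$ therefore agree almost everywhere on overlaps, and define an invariant form $\nu$ on $\D$. Since $g(\omega z)=g(z)$ when $\omega^k=1$, the form $\nu=g^*\nu$ is also invariant under these rotations. Thus $K_\nu\le C_0\Lambda$ at points of type (i). At points of type (ii),
\[
K_\nu(z)\le K_h(z^k)\,K_\nu(g(z))\le C_0\Lambda(b)\sup_QK_h .
\]
At points of type (iii) we have $K_\nu(z)=K_\nu(z^k)$, while $\Lambda(z^k)\le\Lambda(z)$. By induction on the number of steps of type (iii), $K_\nu\le C_1\Lambda$ almost everywhere in $\D$ for a constant $C_1$. Finally, if $|z|^{k^m}\le\frac12$, then $s\ge k^{-m}\log2$ and so $\Lambda(z)\le2+m\log k$. This proves (c).
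\end{proof}

\textbf{The topological model.} Let $D_j,h_j,g_j,\nu_j$ be given by Proposition~\ref{Prop:Model} for $k=k_j$. Define
\[
G=\begin{cases}
\psi_j\circ g_j\circ\psi_j^{-1} & \text{on }U_j,\quad 1\le j\le n,\\
N & \text{on }\Chat\setminus U,
\end{cases}
\]
and let $E$ be the finite set $N^{-1}(\infty)$.

\begin{lem}\label{Lem:Topological}
The map $G$ is continuous, and every $G$-orbit in $\cA$ tends to $\infty$. Near each point outside $U\cup E$ we have $G=N$. Outside $E$, the map $G$ fails to be locally injective exactly at the critical points of $N$.
\end{lem}

\begin{proof}
The map $\psi_j$ omits the basins of the other roots, so it becomes bounded after composition with a M\"obius map. Its radial limit at $1$ is $\infty$. By Lindel\"of's theorem, a radial limit of a bounded holomorphic function is a nontangential limit. So $\psi_j(z)\to\infty$ as $z\to1$ in $D_j$. With Proposition~\ref{Prop:Model}(a), this proves the claim on orbits.

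It also shows that $\psi_j(D_j)\cup\{\infty\}$ is compact, and hence is the one-point compactification of $\psi_j(D_j)$. So $\psi_j\circ h_j\circ\psi_j^{-1}$ extends by the identity to a homeomorphism $H_j$ of $\Chat$, and $H_j$ is the identity near each point of $\partial U_j\setminus\{\infty\}$. Since $N(\partial U_j)\subset\partial U_j$, we have $G=H_j\circ N$ on the closed set $\overline{U_j}$, while $G=N$ on the closed set $\Chat\setminus U$. The other claims follow from these two formulas.
\end{proof}

\textbf{Straightening.} Put $\mu=(\psi_j^{-1})^*\nu_j$ on $U_j$. On a component of $\cA$ that first reaches $U$ after $l\ge1$ iterates, put $\mu=(N^{\circ l})^*\mu$. Outside $\cA$ put $\mu=0$. Then $G^*\mu=\mu$ almost everywhere.

\begin{lem}\label{Lem:Straightening}
There is a homeomorphism $\phi$ of $\Chat$, fixing $\infty$ and conformal on the interior of $\Chat\setminus\cA$, such that $R=\phi\circ G\circ\phi^{-1}$ is rational.
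\end{lem}

\begin{proof}
Let $B$ be the union of the disks $\psi_j(\{|z|\le\frac12\})$ and of a small compact neighborhood of the other superattracting cycles, chosen inside their basins so that $N(B)\subset\inter B$. Holomorphic pullback does not change dilatation. So Proposition~\ref{Prop:Model}(c), with the largest of the $n$ constants, gives $K_\mu(z)\le C(m+1)$ for almost every $z$ with $N^{\circ m}(z)\in B$. By Proposition~\ref{Prop:Escape},
\[
\Area\{K_\mu>C(m+1)\}\le\Area X_m=O(\lambda^m).
\]
Thus Theorem~\ref{Thm:David} applies and gives $\phi$, which we normalize by $\phi(\infty)=\infty$. Taking the identity for $\phi_1$ shows that $\phi$ is conformal on the interior of $\Chat\setminus\cA$.

Let $x\notin E$ be a point that is not critical for $N$. If $x\notin U$, then $G=N$ is conformal near $x$. If $x\in U$, then $G$ is quasiconformal near $x$, and $\phi$ is quasiconformal near $G(x)$ because $K_\mu$ is locally bounded in $U$. In both cases $\phi\circ G$ is an orientation preserving $W^{1,1}_{\rm loc}$ embedding near $x$, with Beltrami form $G^*\mu=\mu$. By Theorem~\ref{Thm:David}, $R$ is holomorphic near $\phi(x)$. So $R$ is continuous on $\Chat$ and holomorphic off a finite set, hence rational.
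\end{proof}

\section{Proof of Main Theorem~\ref{Thm:Main}}\label{Sec:Proof}

It remains to read off the properties of $R$ from those of $G$.

\begin{proof}[Proof of Main Theorem~\ref{Thm:Main}]
Take $\phi$ and $R$ from Lemma~\ref{Lem:Straightening}. Item (c) and the relation $\phi\circ N=R\circ\phi$ outside $U$ hold by construction. Both $G$ and $N$ map $U$ into itself, and they agree elsewhere. Hence a point outside $U$ has the same iterated preimages under the two maps. Counting the preimages of a generic such point gives $\deg R=d$.

\emph{$R$ is a Newton map.} By Lemma~\ref{Lem:Topological}, $G$ has no fixed point in $U$. So the finite fixed points of $R$ are the images of the $d-n$ unmarked roots, and they are superattracting by (c). Since $R$ has $d+1$ fixed points counted with multiplicity, $\infty$ has multiplicity $n+1\ge2$. Thus $\infty$ is parabolic with multiplier $1$, and $z-R(z)\sim cz^{1-n}$ as $z\to\infty$, with $c\ne0$.

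Let $\tilde p$ be the monic polynomial of degree $d-n$ that vanishes at the finite fixed points of $R$. These points are exactly the poles of $1/(z-R(z))$ in $\C$, and each pole is simple with residue $1$. Therefore
\[
\frac1{z-R(z)}=\frac{\tilde p'(z)}{\tilde p(z)}+\tilde q'(z)
\]
for a polynomial $\tilde q$, and the behavior at $\infty$ gives $\deg\tilde q=n$. This identity says that $R=N_{\tilde pe^{\tilde q}}$.

\emph{Julia sets and basins.} The point $\infty$ lies in both $J(N)$ and $J(R)$, so each Julia set is the closure of the backward orbit of $\infty$. These backward orbits correspond under $\phi$. Hence $\phi(J(N))=J(R)$, which completes (a).

The Fatou components of $R$ are thus the sets $\phi(W)$, where $W$ is a Fatou component of $N$. If $W\subset\cA$, the orbits in $\phi(W)$ tend to $\infty$ by Lemma~\ref{Lem:Topological}. Otherwise $W$ lies in the basin of an unmarked superattracting cycle. On that basin $\phi$ is a conformal conjugacy, so $\phi(W)$ lies in a superattracting basin of $R$. This proves (b). The invariant components of $\phi(\cA)$, that is, the immediate basins of $\infty$, are exactly $\phi(U_1),\dots,\phi(U_n)$.

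\emph{Accesses.} The arc $\eta_j=\phi(\psi_j([0,g_j(0)]))$ joins $\phi(\xi_j)$ to its image under $R$ within $\phi(U_j)$. By Proposition~\ref{Prop:Model}(a) and (b), the arcs $R^{\circ m}(\eta_j)$, $m\ge0$, follow one another along $\phi(\Gamma_j)$ and fill it. So $\phi(\Gamma_j)$ represents the dynamical access of $\phi(U_j)$. This proves (d).

\emph{Postcritical minimality.} We have seen that the Fatou components of $R$ are of the kinds allowed by Definition~\ref{Def:PCM}. By Lemma~\ref{Lem:Topological}, the critical points of $R$ outside $\phi(E)$ are exactly the images of those of $N$ outside $E$. A critical point of $R$ outside $\phi(\cA)$ therefore either lies in $\phi(E)$ and maps to the fixed point $\infty$, or follows the image of a finite critical orbit of $N$. Also, the only critical point in $\phi(U_j)$ is $\phi(\xi_j)$. This gives conditions (a) and (b) of the definition.

For condition (c), Lemma~\ref{Lem:Centers} shows that two distinct critical points in $\phi(\cA)$ have the form $\phi(c_W)$ and $\phi(c_{W'})$ with $W\ne W'$. Suppose that $m\ge1$ is least with $G^{\circ m}(W)=W'$. Since each $U_j$ is invariant, none of $W,\dots,G^{\circ(m-1)}(W)$ lies in $U$. Hence
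\[
G^{\circ m}(c_W)=N^{\circ m}(c_W)=c_{W'},
\]
and $R^{\circ m}$ sends the first critical point to the second. So $R$ is postcritically minimal.
\end{proof}

\begin{thebibliography}{LMMN}

\bibitem[AIM]{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.

\bibitem[BF]{BF} B.~Branner and N.~Fagella, \emph{Quasiconformal Surgery in Holomorphic Dynamics}, Cambridge Univ. Press, 2014.

\bibitem[CCH]{CCH} J.~Chen, Z.~Chen and C.~He, \emph{Boundary correspondence under $\mu(z)$-homeomorphisms}, Michigan Math. J. 43 (1996), 211--220.

\bibitem[CT]{CT} G.~Cui and Tan Lei, \emph{Hyperbolic-parabolic deformations of rational maps}, arXiv:1501.01385.

\bibitem[Da]{Da} G.~David, \emph{Solutions de l'\'equation de Beltrami avec $\|\mu\|_\infty=1$}, Ann. Acad. Sci. Fenn. Ser. A I Math. 13 (1988), 25--70.

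\bibitem[DMP]{DMP} K.~Drach, S.~Mukherjee and L.~Pardo-Sim\'on, \emph{Transcendental correspondences: when Fuchsian groups take over basins of entire maps}, arXiv:2607.06090.

\bibitem[Ha]{Ha} P.~Ha\"issinsky, \emph{Chirurgie parabolique}, C. R. Acad. Sci. Paris S\'er. I Math. 327 (1998), 195--198.

\bibitem[HSS]{HSS} J.~Hubbard, D.~Schleicher and S.~Sutherland, \emph{How to find all roots of complex polynomials by Newton's method}, Invent. Math. 146 (2001), 1--33.

\bibitem[JS]{JS} P.~Jones and S.~Smirnov, \emph{Removability theorems for Sobolev functions and quasiconformal maps}, Ark. Mat. 38 (2000), 263--279.

\bibitem[LY]{LY} A.~Lasota and J.~A.~Yorke, \emph{The law of exponential decay for expanding mappings}, Rend. Sem. Mat. Univ. Padova 64 (1981), 141--157.

\bibitem[LMM]{LMM} Y.~Luo, M.~Mj and S.~Mukherjee, \emph{Universality of the Basilica}, arXiv:2601.13553.

\bibitem[LMMN]{LMMN} M.~Lyubich, S.~Merenkov, S.~Mukherjee and D.~Ntalampekos, \emph{David extension of circle homeomorphisms, welding, mating, and removability}, Mem. Amer. Math. Soc. (2025); arXiv:2010.11256.

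\bibitem[LM]{LM} M.~Lyubich and S.~Mukherjee, \emph{Mirrors of conformal dynamics: Interplay between anti-rational maps, reflection groups, Schwarz reflections, and correspondences}, arXiv:2310.03316.

\bibitem[M1]{M1} K.~Mamayusupov, \emph{Newton maps of complex exponential functions and parabolic surgery}, arXiv:1612.08643.

\bibitem[M2]{M2} K.~Mamayusupov, \emph{A characterization of postcritically minimal Newton maps of complex exponential functions}, arXiv:1701.01902.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[RS]{RS} J.~R\"uckert and D.~Schleicher, \emph{On Newton's method for entire functions}, J. London Math. Soc. (2) 75 (2007), 659--676.

\bibitem[Za]{Za} S.~Zakeri, \emph{On boundary homeomorphisms of trans-quasiconformal maps of the disk}, Ann. Acad. Sci. Fenn. Math. 33 (2008), 241--260.

\end{thebibliography}

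\end{document}
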